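\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\newcommand{\IW}{{}^{I}W}

\title{Levi-spherical Schubert varieties in partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}
\begin{abstract}
We classify the Levi-spherical Schubert varieties in every partial flag variety $G/P$ by a single, root-system uniform equation in the Weyl group. More generally, we compute the complexity of Levi subgroup actions on projected Richardson varieties, in any characteristic. We apply this to multiplicities in Demazure modules, and extend the classification to symmetrizable Kac--Moody groups.
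\end{abstract}
\maketitle

\section{Introduction}

\subsection{History and motivation}
A normal variety with an action of a reductive group is \emph{spherical} when a Borel subgroup has a dense orbit on it. This is the geometric form of multiplicity-freeness in representation theory. The failure of sphericality is measured by the \emph{complexity}, the least codimension of a Borel orbit, which governs how quickly multiplicities grow. We refer to \cite{Perrin,Timashev} for the general theory.

A Schubert variety is stabilized by a parabolic subgroup, so one may ask when it is spherical for a Levi subgroup. R.~Hodges--A.~Yong \cite{HY} began the systematic study of this question in the complete flag variety $G/B$, following P.~Karuppuchamy's description of the toric Schubert varieties \cite{Kar}. It was answered for $GL_n/B$ by Y.~Gao--R.~Hodges--A.~Yong \cite{GHY1}, and for every $G/B$ by the same authors \cite{GHY2} and by M.~B.~Can--P.~Saha \cite{CS1}. Gao--Hodges \cite{GH} then computed the complexity in $G/B$.

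The question for a partial flag variety $G/P$ is considerably broader. Already for the Schubert variety $G/P$ itself, it is the problem of spherical double flag varieties. That problem was solved type by type in work of P.~Littelmann \cite{Littelmann}, P.~Magyar--J.~Weyman--A.~Zelevinsky \cite{MWZ1,MWZ2} and J.~Stembridge \cite{Stembridge}; for the complexity, see D.~Panyushev \cite{Panyushev} and E.~Ponomareva \cite{Ponomareva}. Hodges--V.~Lakshmibai \cite{HL} treated Schubert varieties in Grassmannians, and \cite[Theorem~4.11]{GH} transfers the $G/B$ formula to a class of Schubert varieties in $G/P$. Recently, J.~Min \cite{Min} settled the case of $GL_n/P$. The answer, obtained using crystals, is a list of twenty-three forbidden patterns.

This paper solves the problem for all $G$ and all $P$. Neither the answer nor its proof distinguishes between Lie types. The proof also gives the complexity, and it applies to Richardson and positroid varieties.

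\subsection{Background}
Let $G$ be a connected reductive group over an algebraically closed field $\Bbbk$ of any characteristic. Fix opposite Borel subgroups $B,B^-$ with unipotent radicals $U,U^-$ and common maximal torus $T$. Write $\mathfrak X(T)$ for the character lattice, $\Phi=\Phi^+\sqcup\Phi^-$ for the roots, and $\Delta=\{\alpha_1,\alpha_2,\dots\}$ for the simple roots. The Weyl group $W$ has simple reflections $s_i=s_{\alpha_i}$, length function $\ell$ and Bruhat order $\le$. Let $\mathcal D_L(w)=\{\alpha\in\Delta: s_\alpha w<w\}$.

A subset $I\subseteq\Delta$ determines a root subsystem $\Phi_I$, a subgroup $W_I\subseteq W$ with longest element $w_0(I)$, and opposite parabolic subgroups $P_I\supseteq B$ and $P_I^-\supseteq B^-$. Their intersection is the Levi subgroup $L_I$. Set
\[B_I=B\cap L_I,\qquad U_I=U\cap L_I.\]
Let $W^I$ and $\IW$ be the sets of minimal length representatives of $W/W_I$ and $W_I\backslash W$.

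For $J\subseteq \Delta$ and $w\in W^J$, the \emph{Schubert variety} $X_w^J$ is the closure of $BwP_J/P_J$ in $G/P_J$. We omit $J$ when it is empty. The variety $X_w^J$ is always $B_I$-stable, and it is $L_I$-stable exactly when $I\subseteq\mathcal D_L(w\,w_0(J))$.

For $v\le w$, the \emph{Richardson variety} is $R_{v,w}=X_w\cap\overline{B^-vB/B}$. Its image in $G/P_J$ is the \emph{projected Richardson variety} $\Pi^J_{v,w}$. Every projected Richardson variety arises with $w\in W^J$, and all of them are normal \cite{KLS,BC}. They include the Schubert varieties $X^J_w=\Pi^J_{e,w}$, the Richardson varieties of $G/P_J$, and the positroid varieties of a Grassmannian.

\begin{definition}
For an irreducible $B_I$-variety $X$, let $c_I(X)$ be the least codimension of a $B_I$-orbit in $X$. A normal $L_I$-variety $X$ is \emph{$L_I$-spherical} if $c_I(X)=0$.
\end{definition}

\subsection{The main result}
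For $w\in W$, the set $W_I\cap[e,w]$ has a greatest element $m_I(w)$ \cite{BFL}. To compute it, read a reduced word of $w$ from left to right, and keep a letter when it lies in $W_I$ and lengthens the product of the letters kept so far. For $u,w\in W$, let $\rk(w-u)$ be the rank of $w-u$ as an endomorphism of $\mathfrak X(T)\otimes\mathbb Q$. By \cite[Lemma~2]{Carter}, it equals the least number of reflections with product $u^{-1}w$.

\begin{definition}\label{def:spherical}
Let $w\in W$ and $I\subseteq\Delta$, and put $u=m_I(w)$. We call $w$ \emph{$I$-spherical} if
\[\ell(w)-\ell(u)=\rk(w-u).\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $I,J\subseteq\Delta$ and $w\in W^J$. Then $B_I$ has a dense orbit in $X_w^J$ if and only if $w$ is $I$-spherical. In particular, an $L_I$-stable Schubert variety $X_w^J$ is $L_I$-spherical if and only if $w$ is $I$-spherical.
\end{theorem}

Suppose $J=\emptyset$ and $I\subseteq\mathcal D_L(w)$. Then $u=w_0(I)$, and the condition reads $\ell(d)=\rk(d-1)$ for $d=w_0(I)w$. By Lemma~\ref{lem:carter}, this says that $d$ is a product of distinct simple reflections. Thus Theorem~\ref{thm:main} contains the classification of \cite{GHY2,CS1}.

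Theorem~\ref{thm:main} is the case $v=e$, $c_I=0$ of a formula for the complexity. Let $u\le w$ and fix a reduced word $w=s_{i_1}\cdots s_{i_m}$. Define
\[u_m=u,\qquad u_{k-1}=\min(u_k,\,u_ks_{i_k})\quad(k=m,\dots,1).\]
The lifting property \cite[Proposition~2.2.7]{BjB} gives $u_k\le s_{i_1}\cdots s_{i_k}$, so $u_0=e$. Hence exactly $r=\ell(w)-\ell(u)$ indices $k$ satisfy $u_{k-1}=u_k$. We list the roots $u_k(\alpha_{i_k})$ for these indices, in increasing order of $k$, as $\beta_1,\dots,\beta_r$, and call them the \emph{Deodhar roots} of $(u,w)$.

\begin{theorem}\label{thm:general}
Let $I,J\subseteq\Delta$, $w\in W^J$ and $v\le w$. The variety $\Pi=\Pi^J_{v,w}$ is $B_I$-stable if and only if $v\in\IW$. In that case, let $u$ be the greatest element of $W_Iv\cap[e,w]$, and let $\beta_1,\dots,\beta_r$ be the Deodhar roots of $(u,w)$ for any reduced word of $w$. Then:
\begin{itemize}
\item[(i)] $c_I(\Pi)=\ell(w)-\ell(u)-\dim\spn(\beta_1,\dots,\beta_r)$.
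\item[(ii)] $B_I$ has a dense orbit in $\Pi$ if and only if $\ell(w)-\ell(u)=\rk(w-u)$.
\item[(iii)] The weights of the $B_I$-eigenvectors in $\Bbbk(\Pi)$ form the lattice $\sum_i\mathbb Z\beta_i$. The stabilizer in $B_I$ of a general point of $\Pi$ is conjugate to
\[\Big(\bigcap_i\ker\beta_i\Big)\ltimes\big(U_I\cap uUu^{-1}\big).\]
\end{itemize}
\end{theorem}

The existence of $u$ is known for all Coxeter groups \cite{OR,Marietti}, and it also drops out of our proof. The dimension in (i) is the algebraic dimension $\mathrm{ad}(u,w)$ of \cite[Theorem~1.4]{GH}, so it can be computed without choosing a word. For $I=\emptyset$, the theorem concerns the torus action on a Richardson variety, which is understood; see \cite{CS2,GH} and also \cite{MT}. Our contribution is the reduction of every $I$ to that case.

As in \cite{GHY2,CS1,GH}, we look for a $T$-stable slice to the action of $U_I$. In those papers the slice is a translate of a Schubert cell, and $U_I$ acts freely. In $G/P_J$ the general stabilizer in $U_I$ can be nontrivial. Moreover, the birational model $X_w\subseteq G/B$ of $X_w^J$ need not be $L_I$-stable, an obstacle noted in \cite{GH,Min}. We show that the open Richardson variety of $(u,w)$ is a slice, with no stability assumption. The key point is that an element of $U$ which preserves an open Richardson variety fixes it pointwise.

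\subsection{Organization}
Section~\ref{sec:examples} contains examples. We construct the slice in Section~\ref{sec:slice} and prove Theorems~\ref{thm:main} and~\ref{thm:general} in Section~\ref{sec:proof}. Section~\ref{sec:demazure} treats Demazure modules, and Section~\ref{sec:KM} treats Kac--Moody groups.

\section{Examples of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:examples}
Simple roots are numbered as in Bourbaki.

\begin{ex}[$F_4$]
Let $J=\{\alpha_1,\alpha_2,\alpha_3\}$ and
\[w=s_4s_3s_2s_3s_1s_2s_3s_4\in W^J.\]
The eight-dimensional variety $X_w^J$ is $L_I$-stable for $I=\{\alpha_1,\alpha_2,\alpha_4\}$, although $X_w$ is not. We find $u=m_I(w)=s_4s_2s_1s_2$. The Deodhar roots are
\[\alpha_4,\qquad\alpha_3,\qquad\alpha_2+\alpha_3,\qquad\alpha_1+\alpha_2+\alpha_3.\]
They are linearly independent, so $X_w^J$ is $L_I$-spherical. For $I'=\{\alpha_1,\alpha_2\}$ we get $u=s_2s_1s_2$, and a second copy of $\alpha_4$ joins the list. Hence $c_{I'}(X_w^J)=1$.
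\end{ex}

\begin{ex}[$E_6$]
Let $I=J=\Delta\setminus\{\alpha_1\}$. The Cayley plane $G/P_J$ is $X_w^J$ for
\[w=s_6s_5s_4s_3s_1s_2s_4s_3s_5s_4s_2s_6s_5s_4s_3s_1.\]
Deleting the two letters $s_1$ leaves a reduced word for $u=m_I(w)$. Thus $u^{-1}w\neq e$ is a product of two reflections, and $\rk(w-u)=2=\ell(w)-\ell(u)$. So the Cayley plane is $L_I$-spherical, as in \cite{Littelmann}. Here $\ell(u)=14$ while $\ell(w_0(I))=20$, so the general stabilizer in $U_I$ has dimension $6$.
\end{ex}

\begin{ex}[Type $A$]
For $GL_n$, the number $\rk(w-u)$ is $n$ minus the number of cycles of $u^{-1}w$. Let $L_I=GL_4^3$ act on $\mathrm{Gr}(3,12)$. Then $w=[10,11,12,1,\dots,9]$ has length $27$, and $u=w_0(I)$ has length $18$. Since
\[u^{-1}w=(1\ 11\ 5\ 3\ 9\ 7)(2\ 10\ 6),\]
we have $\rk(w-u)=7<9$. The action is not spherical, although $B_I$ has dimension $29$ modulo scalars.
\end{ex}

\begin{ex}[A positroid variety]
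Let $L_I=GL_2^4$ act on $\mathrm{Gr}(2,8)$, and take $w=78123456$ and $v=12374568$. Then $\Pi^J_{v,w}$ is the variety of planes meeting $\langle e_1,e_2,e_7,e_8\rangle$ nontrivially. We have $u=21483657$, so $\ell(w)-\ell(u)=12-7=5$. As $u^{-1}w=(1\ 8\ 6\ 3\ 2\ 4)$, this variety is $L_I$-spherical. The ambient Grassmannian is not, since for $v=e$ we have $\ell(w)-\ell(u)=8>7$.
\end{ex}

\section{An equivariant slice}\label{sec:slice}
The goal of this section is Proposition~\ref{prop:slice}, which describes the general $U_I$-orbits in a Richardson variety. We work in $G/B$ and write
\[X_w^\circ=BwB/B,\qquad \Omega_v^\circ=B^-vB/B,\qquad\Omega_v=\overline{\Omega_v^\circ},\qquad R^\circ_{v,w}=X_w^\circ\cap\Omega_v^\circ.\]
We use three standard facts; see \cite[\S14]{Borel}, \cite[Lemma~A4]{KL}, \cite{Deodhar} and \cite[\S1]{BL}.

\begin{itemize}
\item[(F1)] We have $X_w=\bigsqcup_{y\le w}X_y^\circ$ and $\Omega_v=\bigsqcup_{y\ge v}\Omega_y^\circ$. The set $R^\circ_{v,w}$ is nonempty if and only if $v\le w$. In that case $R_{v,w}$ is irreducible of dimension $\ell(w)-\ell(v)$, and $R^\circ_{v,w}$ is open in it. Also $R^\circ_{w,w}=\{wB\}$.

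\item[(F2)] The action map $(U\cap yU^-y^{-1})\times\Omega_y^\circ\to G/B$ is an open immersion.

\item[(F3)] Let $s=s_\alpha$ be a simple reflection, and call the fibers of $G/B\to G/P_{\{\alpha\}}$ \emph{lines}. Suppose $y<ys$. Then $X_y^\circ\cup X_{ys}^\circ$ is a union of lines, each with exactly one point in $X_y^\circ$. Sending $x$ to that point of its line defines a $B$-equivariant morphism
\[p:X^\circ_{ys}\to X_y^\circ.\]
Next, put $N=U^-\cap(ys)U^-(ys)^{-1}$, and identify $P_{\{\alpha\}}/B$ with $\Bbbk\cup\{\infty\}$ using the root subgroup $U_{-\alpha}$, so that $\infty=sB$. For a representative $\dot y$ of $y$, the map $(n,a)\mapsto n\dot ya$ is an isomorphism
\[N\times(\Bbbk\cup\{\infty\})\ \cong\ \Omega_y^\circ\cup\Omega_{ys}^\circ .\]
In these coordinates the lines are the fibers over $N$, we have $\Omega^\circ_{ys}=N\times\{\infty\}$, and $t\in T$ sends $(n,a)$ to $(tnt^{-1},\,(y\alpha)(t)^{-1}a)$.
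\end{itemize}

The first two lemmas are forms of V.~Deodhar's decomposition \cite{Deodhar,MR}; the torus weights appear in \cite{CS2,GH}. We include proofs, since we need the description of $R^\circ_{u,ws}$ in part (b).

\begin{lemma}\label{lem:recursion}
Let $u\le w$, let $s=s_\alpha$ be a simple reflection with $ws<w$, and let $p:X_w^\circ\to X_{ws}^\circ$ be as in \textup{(F3)}.
\begin{itemize}
\item[(a)] If $us<u$, then $p$ restricts to an isomorphism $R^\circ_{u,w}\to R^\circ_{us,ws}$.
\item[(b)] If $us>u$, then $R^\circ_{u,ws}$ is the set of $x'\in X^\circ_{ws}$ such that exactly one point of $p^{-1}(x')$ lies outside $R^\circ_{u,w}$. Moreover, $R^\circ_{u,w}\cap p^{-1}(R^\circ_{u,ws})$ is dense and open in $R^\circ_{u,w}$. It is $T$-equivariantly isomorphic to $R^\circ_{u,ws}\times\Bbbk^*$, where $T$ acts on $\Bbbk^*$ with weight $-u\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
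The fiber $p^{-1}(x')$ is the line through $x'$ with $x'$ removed.

(a) Use the coordinates of (F3) with $y=us$. A point of $R^\circ_{u,w}$ has the form $(n,\infty)$. Its image under $p$ is another point of the same line, so it lies in $\Omega^\circ_{us}$. Conversely, if $(n,a)\in R^\circ_{us,ws}$, then $a\ne\infty$ and $(n,\infty)\in R^\circ_{u,w}$. Thus $(n,a)\mapsto(n,\infty)$ is an inverse morphism.

(b) Use the coordinates with $y=u$, and let $x'\in X^\circ_{ws}$. If $x'\notin\Omega_u^\circ\cup\Omega^\circ_{us}$, then $p^{-1}(x')$ is disjoint from $R^\circ_{u,w}$. If $x'\in\Omega^\circ_{us}$, then $p^{-1}(x')\subseteq R^\circ_{u,w}$. If $x'=(n,a)\in\Omega_u^\circ$, then $(n,\infty)$ is the only point of $p^{-1}(x')$ outside $R^\circ_{u,w}$. This proves the first claim.

Since $\Omega_u^\circ$ is open in $\Omega_u^\circ\cup\Omega^\circ_{us}$, the set $R^\circ_{u,w}\cap p^{-1}(R^\circ_{u,ws})$ is open in $R^\circ_{u,w}$. The map $((n,a),b)\mapsto(n,a+b)$ is a $T$-equivariant isomorphism from $R^\circ_{u,ws}\times\Bbbk^*$ onto it; the inverse recovers $(n,a)$ by applying $p$. The lifting property gives $u\le ws$. So the set is nonempty, and hence dense, by (F1).
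\end{proof}

\begin{lemma}\label{lem:torus}
Let $\beta_1,\dots,\beta_r$ be the Deodhar roots of $(u,w)$. There is a dense, open, $T$-stable subset $D\subseteq R^\circ_{u,w}$ that is equivariantly isomorphic to $(\Bbbk^*)^r$, on which $T$ acts with weights $-\beta_1,\dots,-\beta_r$. Furthermore,
\begin{equation}\label{eq:product}
wu^{-1}=s_{\beta_1}\cdots s_{\beta_r}.
\end{equation}
\end{lemma}
\begin{proof}
We induct on $\ell(w)$; the case $w=e$ is clear. Let $s=s_\alpha$ be the last letter of the chosen word. If $us<u$, then $(u,w)$ and $(us,ws)$ have the same Deodhar roots. Apply Lemma~\ref{lem:recursion}(a) and the identity $wu^{-1}=(ws)(us)^{-1}$. If $us>u$, then the Deodhar roots of $(u,w)$ are those of $(u,ws)$ followed by $u\alpha$. Apply Lemma~\ref{lem:recursion}(b) and the identity $wu^{-1}=(ws)u^{-1}s_{u\alpha}$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $u\le w$ and $h\in U$. If $hR^\circ_{u,w}=R^\circ_{u,w}$, then $h$ fixes every point of $R^\circ_{u,w}$.
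\end{lemma}
\begin{proof}
Again we induct on $\ell(w)$, the case $w=e$ being clear. Choose a simple reflection $s$ with $ws<w$. The element $h$ preserves $X_w^\circ$ and $X^\circ_{ws}$, and it commutes with $p$.

Suppose $us<u$. By Lemma~\ref{lem:recursion}(a), $h$ preserves $R^\circ_{us,ws}$, so by induction it acts trivially there. Since $p$ is injective on $R^\circ_{u,w}$, we are done.

Suppose $us>u$. Lemma~\ref{lem:recursion}(b) describes $R^\circ_{u,ws}$ in terms of $p$ and $R^\circ_{u,w}$ alone. Hence $h$ preserves $R^\circ_{u,ws}$, and by induction it fixes each $x'\in R^\circ_{u,ws}$. It therefore preserves the line through $x'$. On this line it fixes $x'$, and also the unique point of $p^{-1}(x')$ outside $R^\circ_{u,w}$. A unipotent automorphism of $\mathbb P^1$ with two fixed points is the identity. So $h$ fixes $p^{-1}(R^\circ_{u,ws})$ pointwise, and this set contains a dense subset of $R^\circ_{u,w}$.
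\end{proof}

We now bring in the Levi subgroup. Choose a cocharacter $\eta$ of $T$ with $\langle\alpha,\eta\rangle=0$ for $\alpha\in I$ and $\langle\alpha,\eta\rangle<0$ for $\alpha\in\Delta\setminus I$. Consider the Bia\l ynicki-Birula map of sets
\[\pi:G/B\to G/B,\qquad\pi(x)=\lim_{t\to0}\eta(t)x.\]
It is $L_I$-equivariant because $\eta$ is central in $L_I$. It maps $X_w$ into itself because $X_w$ is closed and $T$-stable. For $\gamma\in\Phi^-$ we have $\langle\gamma,\eta\rangle\ge0$, with equality exactly when $\gamma\in\Phi_I$. Writing an element of $U^-$ as a product of elements of root subgroups, we obtain
\begin{equation}\label{eq:limit}
\pi(\Omega_y^\circ)\subseteq(U^-\cap L_I)\,yB/B\subseteq\Omega_y^\circ\qquad(y\in W).
\end{equation}
For $u\in W$, set
\[H_u=U_I\cap uUu^{-1},\qquad V_u=U_I\cap uU^-u^{-1}.\]
Both groups are normalized by $T$, and $U_I=V_uH_u$ by \cite[\S14.4]{Borel}.

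\begin{lemma}\label{lem:fiber}
Suppose $u$ is a maximal element of $W_Iu\cap[e,w]$. Then
\[R^\circ_{u,w}=\{x\in X_w^\circ:\pi(x)=uB\},\]
and $H_u$ fixes $R^\circ_{u,w}$ pointwise.
\end{lemma}
\begin{proof}
If $\pi(x)=uB$, then $x\in\Omega_u^\circ$ by \eqref{eq:limit}. Conversely, let $x\in R^\circ_{u,w}$. By \eqref{eq:limit}, the point $\pi(x)$ lies in $\Omega_u^\circ$ and in
\[P_IuB/B=\bigsqcup_{y\in W_Iu}X_y^\circ.\]
So $\pi(x)\in R^\circ_{u,y}$ for some $y\in W_Iu$, and $u\le y$ by (F1). Since $\pi(x)\in X_w$, we also have $y\le w$. Maximality forces $y=u$, whence $\pi(x)=uB$.

The group $H_u$ preserves $X_w^\circ$, commutes with $\pi$ and fixes $uB$. It therefore preserves $R^\circ_{u,w}$, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\begin{proposition}\label{prop:slice}
Let $v\in\IW$ and $v\le w$. Then $R_{v,w}$ is $B_I$-stable, and $W_Iv\cap[e,w]$ has a greatest element $u$. The action map
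\[\phi:V_u\times R^\circ_{u,w}\longrightarrow R_{v,w}\]
is an open immersion with image in $X_w^\circ$. Moreover, $U_Ix=V_ux$ for each $x\in R^\circ_{u,w}$.
\end{proposition}
\begin{proof}
Since $v$ is the least element of $W_Iv$, the orbit $P_I^-vB/B=\bigsqcup_{y\in W_Iv}\Omega_y^\circ$ lies between $\Omega_v^\circ$ and $\Omega_v$. Thus $\Omega_v$ is $P_I^-$-stable, and $R_{v,w}=X_w\cap\Omega_v$ is $B_I$-stable.

Let $u$ be any maximal element of the finite, nonempty set $W_Iv\cap[e,w]$. Then $R^\circ_{u,w}\subseteq R_{v,w}\cap X_w^\circ$, so $\phi$ takes values in $R_{v,w}\cap X_w^\circ$. By (F2), $\phi$ is a locally closed immersion.

Write $u=zv$ with $z\in W_I$. As $v^{-1}$ preserves the sign of every root of $\Phi_I$, the roots of $V_u$ are the $\gamma\in\Phi_I\cap\Phi^+$ with $z^{-1}\gamma\in\Phi^-$. Hence $\dim V_u=\ell(z)=\ell(u)-\ell(v)$. The source of $\phi$ therefore has dimension $\ell(w)-\ell(v)$. This is the dimension of the irreducible variety $R_{v,w}$, so $\phi$ is an open immersion.

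By Lemma~\ref{lem:fiber}, $U_Ix=V_uH_ux=V_ux$ for $x\in R^\circ_{u,w}$, and $\pi$ maps the image of $\phi$ into $X_u^\circ$. Two different maximal elements would thus give disjoint, nonempty open subsets of $R_{v,w}$. So $u$ is the only maximal element.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
It remains to pass to $G/P_J$ and to interpret the linear independence of the Deodhar roots. For the latter we recall a lemma of R.~Carter \cite[Lemma~3]{Carter}, with a proof that will also serve in Section~\ref{sec:KM}.

\begin{lemma}\label{lem:carter}
Roots $\beta_1,\dots,\beta_r$ are linearly independent if and only if $\rk(s_{\beta_1}\cdots s_{\beta_r}-1)=r$.
\end{lemma}
\begin{proof}
Put $g=s_{\beta_1}\cdots s_{\beta_r}$. The image of $g-1$ lies in the span of the $\beta_i$, which gives one direction. Now assume the $\beta_i$ are independent and $g\lambda=\lambda$. Then
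\[s_{\beta_2}\cdots s_{\beta_r}\lambda-\lambda=s_{\beta_1}\lambda-\lambda.\]
The left side lies in $\spn(\beta_2,\dots,\beta_r)$ and the right side in $\spn(\beta_1)$, so both vanish. By induction, the fixed space of $g$ is the orthogonal complement of $\beta_1,\dots,\beta_r$ for a nondegenerate $W$-invariant form. It has codimension $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Because $w\in W^J$, the projection $G/B\to G/P_J$ maps $X_w^\circ$ isomorphically and $B$-equivariantly onto $BwP_J/P_J$. It maps $X_w\setminus X_w^\circ$ into the complement of this cell. So it identifies the dense open subsets
\begin{equation}\label{eq:birational}
R_{v,w}\cap X_w^\circ\ \cong\ \Pi\cap(BwP_J/P_J).
\end{equation}
In particular, $\Pi$ is $B_I$-stable if and only if $R_{v,w}$ is. This holds for $v\in\IW$ by Proposition~\ref{prop:slice}. If $v\notin\IW$, choose $\alpha\in I$ with $s_\alpha v<v$. The closure of the $U_\alpha$-orbit of $vB\in R_{v,w}$ contains $s_\alpha vB\notin\Omega_v$, so $R_{v,w}$ is not $B_I$-stable.

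Assume $v\in\IW$, and let $D\subseteq R^\circ_{u,w}$ be as in Lemma~\ref{lem:torus}. By Proposition~\ref{prop:slice} and \eqref{eq:birational}, we may regard
\[\mathcal O=V_uD\cong V_u\times D\]
as a dense open subset of $\Pi$. For $x\in D$ we have
\begin{equation}\label{eq:orbit}
B_Ix=U_ITx=V_u(Tx)\cong V_u\times Tx .
\end{equation}
Hence $\mathcal O$ is $B_I$-stable, and its $B_I$-orbits correspond to the $T$-orbits of $D$, with the same codimensions.

(i) By Lemma~\ref{lem:torus}, every $T$-orbit in $D$ has codimension $r-\dim\spn(\beta_1,\dots,\beta_r)$. The $B_I$-orbits of maximal dimension fill an open subset of $\Pi$, which must meet $\mathcal O$. This proves (i).

(ii) By (i), there is a dense orbit exactly when the $\beta_i$ are linearly independent. By Lemma~\ref{lem:carter} and \eqref{eq:product}, this happens exactly when $r=\rk(wu^{-1}-1)=\rk(w-u)$.

(iii) The $U_I$-orbits in $\mathcal O$ are the sets $V_u\times\{x\}$. So restriction to $D$ is a $T$-equivariant isomorphism
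\begin{equation}\label{eq:invariants}
\Bbbk(\Pi)^{U_I}\cong\Bbbk(D).
\end{equation}
A $T$-eigenvector in $\Bbbk(D)$ is a ratio of two eigenvectors in the Laurent polynomial ring $\Bbbk[D]$. The weights therefore form the lattice $\sum_i\mathbb Z\beta_i$.

Finally, let $x\in D$ and write $b\in B_I$ as $ght$ with $g\in V_u$, $h\in H_u$ and $t\in T$. Lemma~\ref{lem:fiber} gives $bx=g(tx)$. As $\phi$ is injective, $bx=x$ if and only if $g=e$ and $tx=x$. The last condition means that $\beta_i(t)=1$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $v=e$ in Theorem~\ref{thm:general}(ii), so that $\Pi=X_w^J$ and $u=m_I(w)$. The second assertion follows since $X_w^J$ is normal.
\end{proof}

\begin{corollary}
The number $c_I(\Pi^J_{v,w})$ does not depend on the characteristic. It is unchanged when $G$ is replaced by its Langlands dual.
\end{corollary}
\begin{proof}
The formula of Theorem~\ref{thm:general}(i) involves only the root system. Duality replaces each $\beta_i$ by its coroot, which does not change the dimension of the span.
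\end{proof}

We also obtain a case-free form of the classification in \cite{Littelmann,MWZ1,MWZ2,Stembridge}. Note that every parabolic subgroup is conjugate to some $P_I^-$.

\begin{corollary}
Let $I,J\subseteq\Delta$ and $w=w_0(\Delta)w_0(J)$. The complexity of the diagonal action of $G$ on $G/P_I^-\times G/P_J$ is $r-\dim\spn(\beta_1,\dots,\beta_r)$, where the $\beta_i$ are the Deodhar roots of $(m_I(w),w)$. The action is spherical if and only if $w$ is $I$-spherical.
\end{corollary}
\begin{proof}
The $B$-orbit of the base point of $G/P_I^-$ is open, with stabilizer $B\cap P_I^-=B_I$. The $B$-orbits lying over it correspond to the $B_I$-orbits in $G/P_J=X_w^J$, with the same codimensions. Now apply Theorem~\ref{thm:general}.
\end{proof}

\section{Application to Demazure modules}\label{sec:demazure}
In this section $\Bbbk=\mathbb C$. For a dominant weight $\nu$, let $V_\nu$ be the irreducible $G$-module of highest weight $\nu$. The \emph{Demazure module} $V_\nu^w$ is the $B$-submodule generated by a vector of weight $w\nu$. If $W_J$ fixes $\nu$ and $w\in W^J$, then
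\[(V_\nu^w)^*\cong H^0(X_w^J,\mathfrak L_\nu),\]
and every section of the line bundle $\mathfrak L_\nu$ on $X_w^J$ extends to $G/P_J$ \cite[Chapter~3]{BK}. When $X_w^J$ is $L_I$-stable, $V^w_\nu$ is an $L_I$-module. Let $M(\nu)$ be the largest multiplicity of an irreducible $L_I$-module in it.

The link between complexity and growth of multiplicities is a general principle \cite[\S5]{Timashev}. Theorem~\ref{thm:general} makes the exponent explicit, and the slice gives a short direct proof.

\begin{theorem}\label{thm:demazure}
Let $\lambda$ be a dominant weight with stabilizer $W_J$. Let $w\in W^J$ be such that $X_w^J$ is $L_I$-stable, and let $c=c_I(X_w^J)$ be the number computed in Theorem~\ref{thm:general}. There are constants $a,A>0$ with
\[a\,n^c\le M(n\lambda)\le A\,n^c\qquad(n\ge1).\]
Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $w$ is $I$-spherical;
\item[(ii)] $V_\nu^w$ is a multiplicity-free $L_I$-module for every dominant $\nu$ fixed by $W_J$;
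\item[(iii)] the numbers $M(n\lambda)$, $n\ge1$, are bounded.
\end{itemize}
\end{theorem}
\begin{proof}
Write $X=X_w^J$. The number $M(\nu)$ is the largest dimension of a weight space in $H^0(X,\mathfrak L_\nu)^{U_I}$. Let $\sigma_\nu$ be the section given by projecting $V_\nu^w$ onto its weight space of weight $w\nu$. It is a $B$-eigenvector, and it has no zeros on $BwP_J/P_J$. Since $U_ID$ is dense in $X$, the map
\[H^0(X,\mathfrak L_\nu)^{U_I}\longrightarrow\mathbb C[D],\qquad\sigma\longmapsto(\sigma/\sigma_\nu)|_D\]
is injective. It shifts all weights by the same amount. If $c=0$, distinct Laurent monomials in $\mathbb C[D]$ have distinct weights. This proves (i)$\Rightarrow$(ii).

The ring $\bigoplus_{n\geq 0}H^0(X,\mathfrak L_{n\lambda})$ is generated in degree one, being a quotient of the corresponding ring for $G/P_J$. So there is an integer $C$ such that, for each section $\sigma$ of degree $n$, all exponents occurring in $(\sigma/\sigma_\lambda^n)|_D$ lie in $[-Cn,Cn]$. Choose a basis of $\spn(\beta_1,\dots,\beta_r)$ among the $\beta_i$. A monomial of given weight is determined by its $c$ exponents at the remaining indices. Hence $M(n\lambda)\le(2Cn+1)^c$.

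For the lower bound, \eqref{eq:invariants} provides algebraically independent functions $f_1,\dots,f_c\in\mathbb C(X)^{B_I}$. As $\mathfrak L_\lambda$ is ample, for some $q\ge1$ there is a nonzero $\tau\in H^0(X,\mathfrak L_{q\lambda})$ such that every $f_i\tau$ is a regular section. The sections with this property form a $B_I$-module, so by the Lie--Kolchin theorem we may take $\tau$ to be a $B_I$-eigenvector. Write $n=qk+j$ with $0\le j<q$. The sections
\[\sigma_\lambda^{\,j}\,\tau^k f_1^{b_1}\cdots f_c^{b_c}\qquad(b_i\ge0,\ \ b_1+\dots+b_c\le k)\]
are linearly independent $B_I$-eigenvectors of one weight in $H^0(X,\mathfrak L_{n\lambda})$. Thus
\[M(n\lambda)\ge\binom{k+c}{c}\ge\frac{n^c}{q^c\,c!}.\]
Together with Theorem~\ref{thm:main}, this gives (iii)$\Rightarrow$(i). The implication (ii)$\Rightarrow$(iii) is clear.
\end{proof}

The dilations cannot be omitted from (iii): if $\lambda$ is minuscule, then $M(\lambda)=1$ for all $w$ and $I$. For $GL_n$ and regular $\lambda$, Min shows that the single module $V_\lambda^w$ does detect sphericality \cite{Min}.

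\section{Extension to Kac--Moody groups}\label{sec:KM}
Let $G$ now be the complex Kac--Moody group of a symmetrizable generalized Cartan matrix, as in \cite{Kumar}. The Lie algebra $\mathfrak h$ of $T$ is a realization of the matrix, so the simple roots are linearly independent, and $\mathfrak h^*$ carries a nondegenerate $W$-invariant form. We compute $\rk(w-u)$ on $\mathfrak h^*$. If $W_I$ is finite, then $L_I$ is a finite-dimensional reductive group.

\begin{theorem}\label{thm:KM}
Theorems~\ref{thm:main} and~\ref{thm:general} hold for $G$, for every $J$ and every $I$ such that $W_I$ is finite.
\end{theorem}
\begin{proof}
We check the inputs of Sections~\ref{sec:slice} and~\ref{sec:proof}. Take $U^-$ to be the group generated by the negative real root subgroups. Then (F1)--(F3) hold, with $\Omega_y^\circ$ and $N$ understood as ind-varieties. For the cell decompositions, (F2) and (F3), see \cite[\S\S7.1, 7.3]{Kumar}. For the irreducibility and dimension of $R_{v,w}$, see \cite[\S6]{Kumar17}. These facts are only applied to subsets of a finite-dimensional projective variety $X_w$, on which $B_I$ acts algebraically. So Lemmas~\ref{lem:recursion} and~\ref{lem:torus} hold with the same proofs.

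Lemma~\ref{lem:rigid} is needed only for $h\in U_I$. Such an element lies in a finite-dimensional unipotent group, so it acts unipotently on any line that it preserves, and the proof applies. The cocharacter $\eta$ exists because the simple roots are independent. The inclusion \eqref{eq:limit} holds because each element of $U^-$ is a finite product of elements of real root subgroups. Lemma~\ref{lem:fiber} and Proposition~\ref{prop:slice} use, beyond this, only the Bruhat and Birkhoff decompositions and the structure of the reductive group $L_I$.

The Deodhar roots are real, so the proof of Lemma~\ref{lem:carter} applies to them, using the invariant form on $\mathfrak h^*$. Finally, $X_w^\circ$ maps isomorphically onto its image in $G/P_J$ for $w\in W^J$, and Schubert varieties are normal \cite[\S\S7.1, 8.2]{Kumar}. The proofs of the two theorems now go through unchanged.
\end{proof}

In particular, Theorem~\ref{thm:KM} decides Levi-sphericality for the Schubert varieties of affine Grassmannians, where $T$ includes loop rotation.

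\end{document}
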